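\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title[Weak existence for stochastic Volterra equations]{A short proof of weak existence\\ for stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof that stochastic Volterra equations with general, possibly singular kernels have continuous weak solutions if their coefficients are measurable in time, continuous in space and of linear growth. The equation is solved with a small delay, and any limit in law of the delayed solutions is identified by It\^o's isometry. The result contains the existence theorem of Pr\"omel and Scheffels.
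\end{abstract}

\maketitle

\noindent \textbf{Key words:} delay approximation, It\^o isometry, singular kernel, stochastic Volterra equation, weak existence.

\noindent \textbf{MSC 2020 Classification:} 60H20, 45D05.

\section{Introduction}

This note is concerned with weak solutions of the stochastic Volterra equation (SVE)
\begin{equation}\label{eq:SVE}
  X_t = x_0(t)+ \int_0^t K_\mu(s,t)\mu(s,X_s)\dd s + \int_0^t K_\sigma(s,t) \sigma (s,X_s) \dd B_s, \quad t\in [0,T],
\end{equation}
driven by a Brownian motion $B$, with coefficients $\mu,\sigma$ that are continuous in space but need not be Lipschitz. For constant kernels, weak existence goes back to Skorokhod~\cite{Skorokhod1965}. Convolution kernels were treated in \cite{AbiJaber2019,AbiJaber2021}.

Pr\"omel and Scheffels \cite[Theorem~3.3]{Promel2023} proved weak existence for time-dependent coefficients and a general drift kernel, with $K_\sigma$ either of convolution type or bounded and absolutely continuous in its first variable. They approximate the coefficients by Lipschitz functions and pass to the limit in a Volterra martingale problem, with a separate argument for each class of kernels. Two later proofs dispense with the structural condition on $K_\sigma$. Abi Jaber, Alfonsi and Szulda \cite[Theorem~2.5]{AbiJaber2025} consider $K_\mu=K_\sigma$ under an $L^2$-H\"older condition. They approximate the kernel by continuous ones and use a splitting scheme, each step of which is a weak solution of an ordinary stochastic differential equation. Bergerhausen and Pr\"omel \cite[Theorem~3.5]{Bergerhausen2026}, who also allow dependence on the law of the solution, combine an Euler scheme with Skorokhod's representation theorem and a martingale problem.

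Our contribution is a simpler proof. It leaves the coefficients and kernels unchanged and delays the two integrals in \eqref{eq:SVE} by $1/n$. The delayed equation is solved by finitely many iterations, and a single increment estimate gives the moment bound, tightness and the vanishing of the delay error. We then take a limit in law of the approximate solution \emph{together with its Brownian motion}, and check \eqref{eq:SVE} for one $t$ at a time. For fixed $t$ the kernel is just a factor in a square-integrable integrand, so its structure plays no role and It\^o's isometry suffices. The proof uses no martingale problem, no almost sure or martingale representation theorem, no stochastic Fubini theorem, and no existence result for another equation. It yields Theorem~\ref{thm:main}, which contains \cite[Theorem~3.3]{Promel2023}; see Remark~\ref{rem:comparison}.

The individual devices are classical. The delay is Tonelli's method \cite{Tonelli1928}; see \cite{Bell1989} for its use in stochastic differential equations. Lemma~\ref{lem:increments} is the usual increment estimate for Volterra integrals, cf.\ \cite[Lemma~2.4]{AbiJaber2019}, and the kernel condition is modelled on that of \cite{AbiJaber2025}. Lemma~\ref{lem:limit} is a version in law of Skorokhod's lemma on the convergence of stochastic integrals \cite{Skorokhod1965}; see also \cite[Lemma~3.1]{Gyongy1996} and \cite[Lemma~2.1]{Debussche2011}, where the integrand is likewise regularized in time. A related identification of limits, by regularizing a convolution kernel, appears in \cite{Preprint2026}. For ordinary stochastic differential equations, elementary existence proofs that avoid representation theorems are due to Hofmanov\'a and Seidler~\cite{Hofmanova2012}; see also Ondrej\'at and Seidler~\cite{Ondrejat2018}.

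\medskip

\noindent \textbf{Organization of the paper:} Section~\ref{sec:limits} fixes the setting and proves the lemma on limits of It\^o integrals. Section~\ref{sec:existence} states and proves the existence theorem.

\section{Weak solutions and limits of It\^o integrals}\label{sec:limits}

Fix $T\in(0,\infty)$ and Borel functions $x_0\colon[0,T]\to\R$, $\mu,\sigma\colon[0,T]\times\R\to\R$ and $K_\mu,K_\sigma\colon\Delta_T\to\R$, where $\Delta_T:=\{(s,t)\colon 0\le s\le t\le T\}$. We extend the kernels to $[0,T]^2$ by
\begin{equation*}
  K_\mu(s,t):=K_\sigma(s,t):=0\quad\text{for } s>t.
\end{equation*}
We write $L^r:=L^r([0,T])$, with norm $\|\cdot\|_{L^r}$, and $\cC:=C([0,T];\R)$, with the supremum norm $\|\cdot\|_\infty$. For a random variable $\xi$ we set $\|\xi\|_p:=\E[|\xi|^p]^{1/p}$. A \emph{stochastic basis} is a filtered probability space satisfying the usual conditions. Brownian motions and adaptedness on a stochastic basis refer to its filtration.

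The notion of solution is that of \cite[Definition~2.1]{Promel2023}.

\begin{definition}\label{def:weak}
  A \textup{weak solution} of \eqref{eq:SVE} consists of a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\P)$, a Brownian motion $B$ and a progressively measurable process $X\in L^1(\Omega\times[0,T])$ on it such that, for each $t\in[0,T]$, almost surely
  \begin{equation}\label{eq:integrability}
    \int_0^t\big(|K_\mu(s,t)\mu(s,X_s)|+|K_\sigma(s,t)\sigma(s,X_s)|^2\big)\dd s<\infty
  \end{equation}
  and the identity \eqref{eq:SVE} holds.
\end{definition}

Apart from It\^o's isometry, we rely on three textbook facts.
\begin{enumerate}
  \item[(F1)] \emph{Burkholder--Davis--Gundy inequality} \cite[Theorem~3.3.28]{Karatzas1991}. For $p\ge2$ there is $c_p\ge1$ such that $\|\int_0^TH_s\dd B_s\|_p\le c_p\|\int_0^TH_s^2\dd s\|_{p/2}^{1/2}$ for every Brownian motion $B$ and every progressively measurable $H$ with paths in $L^2$.
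  \item[(F2)] \emph{Kolmogorov's criterion} \cite[Theorem~2.2.8 and Problem~2.4.11]{Karatzas1991}. Let $C,p>0$ and $a>1$. Every process $U$ with $U_0=0$ and $\E[|U_{t'}-U_t|^p]\le C|t'-t|^a$ on $\Delta_T$ has a continuous modification, and the laws of all these modifications form a tight family on~$\cC$.
  \item[(F3)] \emph{Convergence of moments} \cite[Theorems~3.4 and~3.5]{Billingsley1999}. If non-negative random variables $Z_n$ converge in law to $Z$, then $\E[Z]\le\liminf_n\E[Z_n]$. If also $\sup_n\E[Z_n^r]<\infty$ for some $r>1$, then $\E[Z_n]\to\E[Z]<\infty$.
\end{enumerate}

The following lemma says that the property of being an It\^o integral survives limits in law.

\begin{lemma}\label{lem:limit}
  On one stochastic basis, let $W$ be a Brownian motion, $\xi^n$ real random variables and $H^n$ progressively measurable processes with paths in $L^2$. Let $B$, $\xi$, $H$ be objects of the same kind on a second stochastic basis. Suppose that
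  \begin{enumerate}
    \item[(a)] $(\xi^n,H^n,W)\to(\xi,H,B)$ in law in $\R\times L^2\times\cC$,
    \item[(b)] $\sup_n\E[\|H^n\|_{L^2}^p]<\infty$ for some $p>2$,
    \item[(c)] $\|\xi^n-\int_0^TH^n_s\dd W_s\|_2\to0$.
  \end{enumerate}
  Then $\xi=\int_0^TH_s\dd B_s$ almost surely.
\end{lemma}

\begin{proof}
  Let $m\in\N$ and $t_i:=iT/m$. For $h\in L^2$ and $w\in\cC$, let $\bar h_i$ be the average of $h$ over $[t_{i-1},t_i]$ and put
  \begin{equation*}
    P_mh:=\sum_{i=1}^{m-1}\bar h_i\mathbf 1_{(t_i,t_{i+1}]},\qquad
    I_m(h,w):=\sum_{i=1}^{m-1}\bar h_i\big(w(t_{i+1})-w(t_i)\big),\qquad
    e_m(h):=\|h-P_mh\|_{L^2}.
  \end{equation*}
  By the Cauchy--Schwarz inequality, $P_m$ is a linear contraction of $L^2$. Thus $e_m$ is continuous and $e_m(h)\le2\|h\|_{L^2}$. As $m\to\infty$, we have $e_m(h)\to0$ for continuous $h$, and hence by density for every $h\in L^2$. The map $I_m$ is continuous on $L^2\times\cC$.

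  Since $P_m$ averages over the preceding interval, $P_mH^n$ is an adapted step process, and its It\^o integral is $I_m(H^n,W)$. The same holds for $(H,B)$, and $\E[\|H\|_{L^2}^2]<\infty$ by (a), (b) and (F3). It\^o's isometry therefore gives
  \begin{equation*}
    \|\xi^n-I_m(H^n,W)\|_2\le\Big\|\xi^n-\int_0^TH^n_s\dd W_s\Big\|_2+\|e_m(H^n)\|_2 .
  \end{equation*}
  Let $n\to\infty$ with $m$ fixed. By (a), the variables $\xi^n-I_m(H^n,W)$ and $e_m(H^n)$ converge in law to $\xi-I_m(H,B)$ and $e_m(H)$. By (b) and (F3), $\|e_m(H^n)\|_2\to\|e_m(H)\|_2$. With (c) and the first part of (F3) we obtain
  \begin{equation*}
    \|\xi-I_m(H,B)\|_2\le\|e_m(H)\|_2.
  \end{equation*}
  It\^o's isometry, now for $B$, yields $\|\xi-\int_0^TH_s\dd B_s\|_2\le2\|e_m(H)\|_2$. The right-hand side tends to zero as $m\to\infty$ by dominated convergence.
\end{proof}

\section{Existence of weak solutions}\label{sec:existence}

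We work under the following conditions on the data.

\begin{assumption}\label{ass:main}
  There are constants $\gamma,C_K,C_{\mu,\sigma}>0$ such that:
  \begin{enumerate}
    \item[(i)] For all $(t,t')\in\Delta_T$,
    \begin{equation*}
      \|K_\mu(\cdot,t')-K_\mu(\cdot,t)\|_{L^1}+\|K_\sigma(\cdot,t')-K_\sigma(\cdot,t)\|_{L^2}\le C_K|t'-t|^\gamma .
    \end{equation*}
    \item[(ii)] For each $t\in[0,T]$, the functions $\mu(t,\cdot)$ and $\sigma(t,\cdot)$ are continuous, and
    \begin{equation*}
      |\mu(t,x)|+|\sigma(t,x)|\le C_{\mu,\sigma}(1+|x|),\quad x\in\R.
    \end{equation*}
    \item[(iii)] The function $x_0$ is continuous.
  \end{enumerate}
\end{assumption}

Since $K_\mu(\cdot,0)$ and $K_\sigma(\cdot,0)$ vanish almost everywhere, (i) implies
\begin{equation}\label{eq:kernel bound}
  \|K_\mu(\cdot,t)\|_{L^1}+\|K_\sigma(\cdot,t)\|_{L^2}\le C_KT^\gamma,\quad t\in[0,T].
\end{equation}
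Together with (ii), this shows that \eqref{eq:integrability} holds for every continuous process.

\begin{theorem}\label{thm:main}
  Under Assumption~\ref{ass:main}, the SVE~\eqref{eq:SVE} has a weak solution for which $X$ has continuous paths.
\end{theorem}

\begin{remark}\label{rem:comparison}
  Theorem~\ref{thm:main} contains \cite[Theorem~3.3]{Promel2023}. Indeed, \cite[Assumption~3.1]{Promel2023} requires, for some $q>4$ and $\gamma\in(\frac2q,\frac12)$, that
  \begin{equation*}
    \int_0^t|K(s,t')-K(s,t)|^r\dd s+\int_t^{t'}|K(s,t')|^r\dd s\le C|t'-t|^{\gamma r},\quad (t,t')\in\Delta_T,
  \end{equation*}
  both for $(K,r)=(K_\mu,\frac q{q-1})$ and for $(K,r)=(K_\sigma,\frac{2q}{q-2})$. The left-hand side equals $\|K(\cdot,t')-K(\cdot,t)\|_{L^r}^r$. As $\frac q{q-1}>1$ and $\frac{2q}{q-2}>2$, H\"older's inequality gives Assumption~\ref{ass:main}~(i). The remaining requirements there are linear growth, continuity of $\mu,\sigma$ in space uniformly in time, and H\"older continuity of $x_0$. These imply (ii) and (iii). The structural condition \cite[Assumption~3.2]{Promel2023} is not needed.
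\end{remark}

We prepare the proof with two lemmas. From now on Assumption~\ref{ass:main} is in force, and we fix $p>\max\{2,1/\gamma\}$ and a stochastic basis with a Brownian motion $W$. Let $\cS$ be the space of continuous adapted processes $Y$ with $\sup_{t\le T}\|Y_t\|_p<\infty$, indistinguishable processes being identified. For $Y\in\cS$ set
\begin{equation*}
  V_t(Y):=\int_0^tK_\mu(s,t)\mu(s,Y_s)\dd s+\int_0^tK_\sigma(s,t)\sigma(s,Y_s)\dd W_s,\quad t\in[0,T].
\end{equation*}

\begin{lemma}\label{lem:increments}
  Let $L:=c_pC_KC_{\mu,\sigma}$. For all $Y\in\cS$ and $(t,t')\in\Delta_T$,
  \begin{equation}\label{eq:increments}
    \|V_{t'}(Y)-V_t(Y)\|_p\le L|t'-t|^\gamma\sup_{s\le t'}\big(1+\|Y_s\|_p\big).
  \end{equation}
  In particular, $V(Y)$ has a modification in $\cS$, which we use from now on.
\end{lemma}

\begin{proof}
  The functions $k_\mu:=K_\mu(\cdot,t')-K_\mu(\cdot,t)$ and $k_\sigma:=K_\sigma(\cdot,t')-K_\sigma(\cdot,t)$ vanish after time $t'$. By (F1) and Minkowski's integral inequality in $L^p(\Omega)$ and $L^{p/2}(\Omega)$,
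  \begin{equation*}
    \|V_{t'}(Y)-V_t(Y)\|_p\le\int_0^{t'}|k_\mu(s)|\,\|\mu(s,Y_s)\|_p\dd s+c_p\Big(\int_0^{t'}k_\sigma(s)^2\|\sigma(s,Y_s)\|_p^2\dd s\Big)^{1/2}.
  \end{equation*}
  Assumption~\ref{ass:main}~(i) and (ii) now give \eqref{eq:increments}. The last claim follows from (F2), since $V_0(Y)=0$ and $\gamma p>1$.
\end{proof}

Next we solve the delayed equation.

\begin{lemma}\label{lem:delay}
  There are a constant $M$ and processes $X^n\in\cS$, $n\in\N$, such that
  \begin{equation}\label{eq:delay}
    X^n_t=x_0(t)+V_{(t-1/n)^+}(X^n)\quad\text{and}\quad 1+\|X^n_t\|_p\le M,\qquad t\in[0,T].
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $n$ and define $\Phi\colon\cS\to\cS$ by $\Phi(Y)_t:=x_0(t)+V_{(t-1/n)^+}(Y)$. If two processes agree on $[0,t]$, then so do their images under $V$, and hence their images under $\Phi$ agree on $[0,(t+1/n)\wedge T]$. Let $Y^0:=x_0$ and $Y^{j+1}:=\Phi(Y^j)$. As $Y^0_0=Y^1_0$, induction shows that $Y^j$ and $Y^{j+1}$ agree on $[0,(j/n)\wedge T]$. Thus $X^n:=Y^{\lceil nT\rceil}$ is a fixed point of $\Phi$.

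  For the bound, consider the finite non-decreasing function
  \begin{equation*}
    u(t):=1+\|x_0\|_\infty+\sup_{s\le t}\|V_s(X^n)\|_p,
  \end{equation*}
  which dominates $1+\|X^n_s\|_p$ for all $s\le t$. Choose $\delta>0$ with $L\delta^\gamma\le\frac12$. If $(t,t')\in\Delta_T$ and $t'-t\le\delta$, then \eqref{eq:increments} gives $u(t')\le u(t)+\frac12u(t')$, that is, $u(t')\le2u(t)$. Hence $u(T)\le M:=2^{\lceil T/\delta\rceil}(1+\|x_0\|_\infty)$, and $M$ does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The two lemmas give
  \begin{equation}\label{eq:uniform}
    \|V_{t'}(X^n)-V_t(X^n)\|_p\le LM|t'-t|^\gamma,\quad (t,t')\in\Delta_T,\ n\in\N.
  \end{equation}

  \emph{Step 1: The limit.} The map $t\mapsto(t-1/n)^+$ is $1$-Lipschitz, so the increments of $X^n-x_0$ satisfy the bound \eqref{eq:uniform} as well. By (F2), the laws of $X^n-x_0$ are tight, and hence so are those of $(X^n,W)$. By Prokhorov's theorem, the latter converge along a subsequence, to which we pass, to a probability measure $\P$ on $\Omega:=\cC\times\cC$. Let $(X,B)$ be the coordinate process on $\Omega$, let $(\mathcal G_t)$ be its natural filtration, and let $(\mathcal F_t)$ be the usual augmentation of $(\mathcal G_t)$ under $\P$.

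  The process $B$ has the same law as $W$. For $s<t$, the increment $W_t-W_s$ is independent of $(X^n_{\cdot\wedge s},W_{\cdot\wedge s})$. Both are continuous functions of $(X^n,W)$, and independence is preserved under convergence in law. So $B_t-B_s$ is independent of $\mathcal G_s$. Consequently, for $s<s'<t$, the increment $B_t-B_{s'}$ is independent of $\mathcal F_s$. Letting $s'\downarrow s$ shows that $B$ is an $(\mathcal F_t)$-Brownian motion.

  The process $X$ is continuous and adapted. It is therefore progressively measurable and satisfies \eqref{eq:integrability}. By \eqref{eq:delay} and (F3) we have $\sup_t\|X_t\|_p\le M$, so $X\in L^1(\Omega\times[0,T])$.

  \smallskip

  \emph{Step 2: The equation.} Fix $t\in[0,T]$ and define $R\colon\cC\to\R$ and $h\colon\cC\to L^2$ by
  \begin{equation*}
    R(x):=x(t)-x_0(t)-\int_0^tK_\mu(s,t)\mu(s,x(s))\dd s,\qquad h(x)(s):=K_\sigma(s,t)\sigma(s,x(s)).
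  \end{equation*}
  Both maps are continuous by Assumption~\ref{ass:main}~(ii), \eqref{eq:kernel bound} and dominated convergence. We apply Lemma~\ref{lem:limit} to $(\xi^n,H^n):=(R(X^n),h(X^n))$ and $(\xi,H):=(R(X),h(X))$; the processes $H^n$ and $H$ are progressively measurable because $X^n$ and $X$ are. Condition (a) holds by the continuous mapping theorem. Condition (b) holds because, by Minkowski's inequality, \eqref{eq:delay} and \eqref{eq:kernel bound},
  \begin{equation*}
    \E\big[\|H^n\|_{L^2}^p\big]^{2/p}\le\int_0^tK_\sigma(s,t)^2\|\sigma(s,X^n_s)\|_p^2\dd s\le(C_KT^\gamma C_{\mu,\sigma}M)^2.
  \end{equation*}
  Condition (c) holds because, by \eqref{eq:delay} and \eqref{eq:uniform},
  \begin{equation*}
    \Big\|\xi^n-\int_0^TH^n_s\dd W_s\Big\|_2=\big\|V_{(t-1/n)^+}(X^n)-V_t(X^n)\big\|_2\le LMn^{-\gamma}.
  \end{equation*}
  We conclude that $R(X)=\int_0^tK_\sigma(s,t)\sigma(s,X_s)\dd B_s$ almost surely, which is \eqref{eq:SVE} at time~$t$.

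  Finally, by Lemma~\ref{lem:increments} applied to $(X,B)$, the right-hand side of \eqref{eq:SVE} has a continuous modification. With this modification, \eqref{eq:SVE} holds almost surely for all $t\in[0,T]$ simultaneously.
\end{proof}

\end{document}
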